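\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introcut}{Theorem \ref{thm:Splitting}}
\newtheorem*{intromain}{Theorem \ref{thm:Gilman}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of Gilman's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use cut vertices in directed Cayley graphs to give a short proof of the theorem of Eisenberg and Piggott that a group has a finite, monadic, confluent rewriting system if and only if it is plain.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

One way to compute in a group is to spell its elements as words and simplify them by a fixed list of substitutions. Such a list is called a \emph{rewriting system}. The system is \emph{confluent} if any two ways of rewriting a word can be continued to a common result, and \emph{monadic} if each substitution replaces a subword by at most one letter. Since the 1970s there has been a sustained attempt to read the algebraic structure of a group from conditions of this kind; see \cite{MO87} for an account. A recurring answer is the class of \emph{plain groups}, the free products of finitely many groups each of which is finite or infinite cyclic.

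Cochet \cite{Cochet} found that finite, confluent systems whose rules only delete subwords present exactly the free products of finitely many cyclic groups. In 1984 Gilman \cite{Gilman} conjectured that finite, monadic, confluent systems present exactly the plain groups. This was confirmed by Avenhaus and Madlener \cite{AM} for alphabets closed under inversion, by Avenhaus, Madlener and Otto \cite{AMO} for rules with left-hand sides of length two, and by Piggott \cite{Piggott} for letters of finite order. Eisenberg and Piggott \cite{EP} settled the general case, and it is their theorem that we reprove:

\begin{intromain}
The groups presented by finite, monadic, confluent rewriting systems are exactly the plain groups.
\end{intromain}

The proof in \cite{EP}, the only earlier one that we know, starts from Diekert's theorem \cite{Diekert} that the group is virtually free. That theorem rests on the Muller--Schupp theorem \cite{MS}, and so on Stallings' theorem on ends and Dunwoody's accessibility theorem \cite{Dunwoody85}. The group is then written as a graph of finite groups \cite{KPS}, and five types of nontrivial edge group are excluded. This takes a theorem on centralizers \cite{MO88} and a detailed study of the words representing finite subgroups.

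We need none of these steps. They are replaced by one fact about directed Cayley graphs. Call a vertex $v$ a \emph{cut vertex} if there are vertices $a, b \neq v$ such that every directed path from $a$ to $b$ visits $v$.

\begin{introcut}
Let $S$ be a finite set which generates a group $H$ as a monoid. If the directed Cayley graph $\Gamma(H,S)$ has a cut vertex, then $H$ is cyclic or a nontrivial free product.
\end{introcut}

If $G$ has a finite, monadic, confluent rewriting system, the pigeonhole principle shows that every infinite, finitely generated subgroup of $G$ has such a Cayley graph. Induction on rank then shows that $G$ is plain. Apart from elementary facts about rewriting and normal forms, the proof quotes only Grushko's theorem and the basic theorem of Bass--Serre theory, both stated in Section \ref{sec:FreeProducts}.

Several ideas are borrowed. The property of geodesics in Lemma \ref{lem:Geodesics} is the observation that opens \cite[Section 4]{EP}; we reprove it without assuming termination. The plan of splitting a group along a set whose translates do not cross, and finishing with Grushko's theorem, is that of Stallings \cite{Stallings}. The tree in Lemma \ref{lem:Nested} is Dunwoody's \cite{Dunwoody79} (see also \cite{Kron}). The undirected analogue of Theorem \ref{thm:Splitting} is in \cite[Theorem 3.1]{DSS}, and undirected Cayley graphs are used to recognize plain groups in \cite{HS} and \cite{ElderPiggott}. Undirected cut vertices need not exist in our setting (Example \ref{ex:Ladder}), while the separations given by directed ones can cross (see \cite{Bowler} for their general theory). The point of our proof is that a \emph{minimal} set entered through a single given vertex crosses none of its translates. This choice is in the spirit of Hamidoune's atoms \cite{Hamidoune}, although our set is usually infinite and is minimal under inclusion.

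Madlener and Otto \cite{MO87} conjectured that Theorem \ref{thm:Gilman} still holds with ``length-reducing'' in place of ``monadic''. Lemma \ref{lem:Geodesics} fails for such systems, and we make no claim about that conjecture.

\section{Background}
\label{sec:Background}

\subsection{Notation}

Let $\Sigma^*$ be the set of words over an alphabet $\Sigma$, and let $|U|$ be the length of a word $U$. Both the empty word and the identity of a group are denoted by $1$. A \emph{rewriting system} $(\Sigma,T)$ consists of an alphabet and a set of \emph{rules} $T \subseteq \Sigma^* \times \Sigma^*$. We write $ULV \to URV$ when $(L,R) \in T$ and $U,V \in \Sigma^*$, and $\xrightarrow{*}$ for the reflexive and transitive closure of $\to$. The system \emph{presents} the quotient of $\Sigma^*$ by the congruence that $\to$ generates. The image $[U]$ of a word $U$ in this quotient is its \emph{value}. If the quotient is a group, the values of the letters generate it as a monoid, but they need not be closed under inversion.

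Suppose that a subset $S$ generates a group $H$ as a monoid. The \emph{directed Cayley graph} $\Gamma(H,S)$ has vertex set $H$ and an edge from $h$ to $hs$ for each $h \in H$ and $s \in S$. A \emph{dipath} follows edges in their given direction; it may repeat vertices and may have length zero. There is a dipath from any vertex to any other, and a shortest one is a \emph{geodesic}. Left multiplication is a vertex-transitive action of $H$ on $\Gamma(H,S)$. In particular, if some vertex is a cut vertex, then so is $1$.

\subsection{Rewriting System Properties}

\begin{definition}
We say that $(\Sigma,T)$ is
\begin{enumerate}
\item \emph{finite} if it has finitely many letters and rules;
\item \emph{monadic} if each rule $(L,R)$ has $|R| \leq 1$;
\item \emph{length-reducing} if each rule $(L,R)$ has $|R| < |L|$;
\item \emph{confluent} if $W \xrightarrow{*} U$ and $W \xrightarrow{*} V$ imply that $U \xrightarrow{*} Q$ and $V \xrightarrow{*} Q$ for some word $Q$.
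\end{enumerate}
\end{definition}

In a confluent system, any two words with the same value rewrite to a common word. This is the Church--Rosser property, and it follows by induction on the number of forward and backward steps joining the two words.

Monadic systems are often required to be length-reducing, or at least to admit no infinite sequence of rewritings. Theorem \ref{thm:Gilman} holds under each convention: we assume neither condition when proving that a group is plain, and the system we give for a plain group satisfies both.

\section{Recognizing Free Products}
\label{sec:FreeProducts}

A free product $A * B$ is \emph{nontrivial} if both factors are nontrivial. The \emph{rank} of a group is the least size of a generating set. We use two classical theorems.

\begin{theorem}[Grushko; see {\cite[Section IV.1]{LS}}]
\label{thm:Grushko}
If $A * B$ is finitely generated, then $\rank(A*B) = \rank(A) + \rank(B)$.
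\end{theorem}

\begin{theorem}[Bass--Serre; see {\cite[Section I.5.4]{Serre}}]
\label{thm:BassSerre}
A group acting on a tree without inversions and with trivial edge stabilizers is the free product of a free group and a family of vertex stabilizers.
\end{theorem}

Write $E^c$ for the complement of a subset $E$ of a group $H$. Subsets $E$ and $F$ are \emph{nested} if one contains the other, or they are disjoint, or their union is $H$. Replacing either set by its complement does not affect this condition. The next lemma is a standard use of the tree construction in \cite{Dunwoody79}, and we prove it for completeness.

\begin{lemma}
\label{lem:Nested}
Let $K$ be a subset of a group $H$ with $|K| \geq 2$ and $|K^c| \geq 2$. Suppose that
\begin{enumerate}
\item $hK = K$ only when $h = 1$;
\item for all $u,w \in H$, only finitely many translates $hK$ contain $w$ but not $u$; and
\item $K$ and $hK$ are nested for all $h \in H$.
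\end{enumerate}
Then $H$ is infinite cyclic or a nontrivial free product.
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ consist of the left translates of $K$ and of $K^c$, and let $\mathcal{L} = \{E \in \mathcal{E} \mid 1 \notin E\}$. By (3), two members of $\mathcal{L}$ are disjoint or comparable under inclusion. So the members of $\mathcal{L}$ containing a given $E \in \mathcal{L}$ form a chain. This chain is finite by (2), since all its members separate $1$ from a fixed element of $E$. Join each $E \in \mathcal{L}$ to the smallest member $E^+$ of $\mathcal{L} \cup \{H\}$ that properly contains it. The result is a tree $Y$ with root $H$, in which the descendants of a vertex are the members of $\mathcal{L}$ that it contains.

Give the name $E$ to the downward edge from $E^+$ to $E$, and the name $E^c$ to its reverse. This identifies the oriented edges of $Y$ with $\mathcal{E}$. Calling a path \emph{reduced} if it does not backtrack, we have
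\begin{equation}
\label{eq:Order}
E \supseteq F \iff \text{some reduced path has first edge $E$ and last edge $F$.} \tag{$*$}
\end{equation}
For two downward edges this is the description of descendants, and for two upward edges it follows by reversal. If $E$ is upward and $F$ is downward, both sides say that the vertices $E^c$ and $F$ are incomparable. If $E$ is downward and $F$ is upward, both sides are false, since $1 \in F \setminus E$ and a reduced path never ascends after descending.

By \eqref{eq:Order}, $F$ can directly follow $E$ in a reduced path exactly when $F$ is maximal among the members of $\mathcal{E}$ properly contained in $E$. Left multiplication preserves inclusions and complements, so it defines an action of $H$ on $Y$. By (1), oriented edges have trivial stabilizers.

The group $H$ does not fix the midpoint of an edge, because $|H| > 2$. Suppose that it fixes a vertex, and let $E$ be an edge leaving that vertex. Choose distinct $u,w \in E$ and put $h = wu^{-1}$. Then $hE$ is a different edge leaving the same vertex, so $hE \subseteq E^c$ by \eqref{eq:Order}. This is absurd, as $w \in hE \cap E$.

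Subdivide each edge of $Y$ at its midpoint. Theorem \ref{thm:BassSerre} now applies, and it expresses $H$ as a free product of a free group and a family of proper subgroups. If one of these subgroups is nontrivial, then $H$ is a nontrivial free product. Otherwise $H$ is a nontrivial free group, and the conclusion again holds.
\end{proof}

\section{Geodesics and Subgroups}
\label{sec:Geodesics}

In this section $G$ is a group presented by a finite, monadic, confluent rewriting system $(\Sigma,T)$, and $\Gamma$ is its directed Cayley graph with respect to the values of the letters. A word spells a dipath from each vertex, and every dipath is spelled by a word. The rules of the system enter only through the following lemma.

\begin{lemma}
\label{lem:Geodesics}
Every dipath in $\Gamma$ from $g$ to $h$ visits all the vertices of every geodesic from $g$ to $h$.
\end{lemma}

\begin{proof}
By translation we may take $g = 1$. For a word $U$, let $P(U)$ be the set of values of its prefixes, which is the vertex set of the dipath that $U$ spells from $1$. If $(L,R) \in T$, then $|R| \leq 1$, so a prefix of $URV$ is either a prefix of $U$ or has the form $URV'$ with $V'$ a prefix of $V$. Hence $P(URV) \subseteq P(ULV)$: rewriting never adds a vertex.

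Let $W$ spell a geodesic from $1$ to $h$, and let $U$ spell any dipath from $1$ to $h$. Both words rewrite to some word $Q$, so $P(Q) \subseteq P(W) \cap P(U)$. Erasing loops from the dipath spelled by $Q$ shows that $|P(Q)| \geq |W|+1 = |P(W)|$. Therefore $P(W) = P(Q) \subseteq P(U)$.
\end{proof}

Thus an interior vertex of a geodesic is a cut vertex of $\Gamma$. We pass this property on to subgroups.

\begin{proposition}
\label{prop:Subgroups}
Every infinite, finitely generated subgroup $H$ of $G$ has a finite monoid generating set $S$ such that $\Gamma(H,S)$ has a cut vertex.
\end{proposition}

\begin{proof}
Choose finitely many words whose values generate $H$ as a monoid, and let $P$ be the finite set of values of their prefixes. By concatenating these words, we reach any $h \in H$ from $1$ along a dipath inside $HP$. By Lemma \ref{lem:Geodesics}, a geodesic from $1$ to $h$ also lies inside $HP$. As $H$ is infinite and $\Sigma$ is finite, some such geodesic has more than $2|P|$ vertices. Three of them, say $u$, $v$, $w$ in this order, lie in a single coset $Hp$. By Lemma \ref{lem:Geodesics} again, every dipath from $u$ to $w$ visits $v$.

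Put $a = v^{-1}u$ and $b = v^{-1}w$. These are nontrivial elements of $v^{-1}Hv$, and every dipath in $\Gamma$ from $a$ to $b$ visits $1$. The conclusion depends only on the isomorphism type of $H$, so we may replace $H$ by $v^{-1}Hv$ and assume that $a,b \in H$.

Again choose finitely many words whose values generate $H$ as a monoid. Cut each word after every prefix whose value lies in $H$, and let $S$ be the set of values of the pieces. Then $S$ is a finite monoid generating set for $H$, and a dipath which starts in $H$ and spells one piece has no interior vertex in $H$. Given a dipath from $a$ to $b$ in $\Gamma(H,S)$, replace each edge by a corresponding piece. We obtain a dipath from $a$ to $b$ in $\Gamma$ which visits exactly the same elements of $H$, and one of these must be $1$. So $1$ is a cut vertex of $\Gamma(H,S)$.
\end{proof}

The following example is not needed for the proof, but it shows why we keep track of directions.

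\begin{example}
\label{ex:Ladder}
The rules $(xx,1)$ and $(yxy,x)$ form a monadic, confluent system for the infinite dihedral group. Here $\Gamma$ is an infinite ladder whose rungs are two-way and whose rails run in opposite directions. Deleting one vertex never disconnects the underlying undirected graph, yet every dipath from $[y]^{-1}$ to $[y]$ visits $1$.
\end{example}

\section{Main Result}
\label{sec:Result}

It remains to turn a cut vertex into a set $K$ to which Lemma \ref{lem:Nested} applies.

\begin{theorem}
\label{thm:Splitting}
Let $S$ be a finite set which generates a group $H$ as a monoid. If the directed Cayley graph $\Gamma(H,S)$ has a cut vertex, then $H$ is cyclic or a nontrivial free product.
\end{theorem}

\begin{proof}
Choose $a,b \neq 1$ such that every dipath from $a$ to $b$ visits $1$. For $w \neq 1$, let
\[
A(w) = \{u \in H \mid \text{some dipath from $u$ to $w$ does not visit $1$}\}.
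\]
Then $w \in A(w)$ and $1 \notin A(w)$, and $A(u) \subseteq A(w)$ whenever $u \in A(w)$. Each $A(w)$ meets $S$, since it contains the second vertex of a geodesic from $1$ to $w$. Among the finitely many $s \in S \cap A(b)$, choose one for which $A(s)$ is minimal under inclusion, and put $K = A(s)$. Since $K \subseteq A(b)$, the complement $K^c$ contains both $1$ and $a$.

If $w \in K$ and $t \in S \cap A(w)$, then $t \in A(t) \subseteq A(w) \subseteq K \subseteq A(b)$. So minimality gives $A(w) = K$ for every $w \in K$. This has two consequences.
\begin{enumerate}
\item[(a)] \emph{Every edge from $K^c$ to $K$ starts at $1$.} Indeed, if an edge runs from $u \neq 1$ to $w \in K$, then $u \in A(w) = K$.
\item[(b)] \emph{For all $u,w \in K$, some dipath from $u$ to $w$ stays in $K$.} Indeed, $u \in A(w)$, and a dipath to $w$ which avoids $1$ lies in $A(w) = K$.
\end{enumerate}

Suppose that $K = \{s\}$. For each $t \in S \setminus \{1\}$, the edge from $st^{-1}$ to $s$ starts at $1$ by (a). Hence $S \subseteq \{1,s\}$ and $H$ is cyclic.

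Now suppose that $|K| \geq 2$. We check the three conditions of Lemma \ref{lem:Nested}. Translating (a), we see that every dipath from a vertex outside $hK$ to a vertex of $hK$ visits $h$.

(1) Some edge enters $K$ from $K^c$, and it starts at $1$. If $hK = K$, it also starts at $h$, so $h = 1$.

(2) Fix a dipath from $u$ to $w$. If $hK$ contains $w$ but not $u$, then $h$ is one of the finitely many vertices of this dipath.

(3) Suppose first that $h \notin K$ and that $K \cap hK$ contains a vertex $w$. By (b), every $u \in K$ has a dipath to $w$ which avoids $h$, so $u \in hK$. Thus, when $h \notin K$, the set $K$ is either disjoint from $hK$ or contained in it. If $1 \notin hK$, then $h^{-1} \notin K$, so $K$ and $h^{-1}K$ are nested, and hence so are $hK$ and $K$. In the remaining case, $h \in K$ and $1 \in hK$. An edge entering $K \cup hK$ from outside would start at $1$ or at $h$, but both of these vertices lie in $K \cup hK$. So no such edge exists. Since every vertex has a dipath to $K$, it follows that $K \cup hK = H$.

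By Lemma \ref{lem:Nested}, $H$ is infinite cyclic or a nontrivial free product.
\end{proof}

Gilman's conjecture now follows.

\begin{theorem}
\label{thm:Gilman}
The groups presented by finite, monadic, confluent rewriting systems are exactly the plain groups.
\end{theorem}

\begin{proof}
Let $G$ be a group presented by such a system. We show by induction on rank that every finitely generated subgroup $H$ of $G$, and in particular $G$ itself, is plain. This is clear if $H$ is finite or cyclic. Otherwise, Proposition \ref{prop:Subgroups} and Theorem \ref{thm:Splitting} give $H = H_1 * H_2$ with both factors nontrivial. By Theorem \ref{thm:Grushko}, the factors are subgroups of $G$ of smaller rank than $H$. They are therefore plain, and so is $H$.

For the well-known converse, let $G$ be the free product of finite groups $F_1, \dotsc, F_m$ and infinite cyclic groups $\langle t_1 \rangle, \dotsc, \langle t_n \rangle$. Take as letters the nontrivial elements of the $F_i$ and the elements $t_j^{\pm 1}$. Take the rule $(xy,1)$ whenever the letters $x$ and $y$ are mutually inverse, and the rule $(xy,z)$ whenever they lie in the same $F_i$ and have product $z \neq 1$. (For the trivial group, one letter $x$ and the rule $(x,1)$ avoid an empty alphabet.) This system presents $G$, and it is finite, monadic and length-reducing. Every word thus rewrites to a word to which no rule applies. By the normal form theorem for free products, each element of $G$ is the value of only one such word, so the system is confluent.
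\end{proof}

\end{document}
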